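\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Global existence on very large domains and blow-up\\ for long wave Hopf unstable systems\\ with a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reaction-diffusion systems with a conservation law at distance $\eps^2$ from a long wave Hopf bifurcation. Gauss, Logioti, Schneider, and Zimmermann proved global existence for solutions of size $\eps$ and period $2\pi/\eps$. Under the same condition on the coefficients we obtain global existence for all periods up to order $\eps^{-2/\nu}$ and, without periodicity, a lifespan of order at least $\eps^{-4/\nu}$. Here $\nu$ is any number larger than an exponent $\kappa\in[0,1)$ which comes from Barenblatt's equation of elasto-plastic filtration. For one sign of the coupling we show that $\kappa$ is optimal among finitely differentiable nonlinearities. On the real line global existence of small solutions fails, even for $C^\infty$ nonlinearities.
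\end{abstract}

\section{Introduction}

This paper is about small solutions of
\begin{align}
\partial_t u &= D\partial_x^2u+f(u,v,\mu),\label{rd1}\\
\partial_t v &= d_v\partial_x^2v+\partial_x^2g(u,\mu),\label{rd2}
\end{align}
with $x\in\R$, $u(x,t)\in\R^d$, $v(x,t)\in\R$, a positive diagonal matrix $D$, a constant $d_v>0$, and a bifurcation parameter $\mu$. The nonlinear terms are subject to the following assumption.
\medskip

{\bf (Reg)} We have $f(0,v,\mu)=0$, and the derivatives $\partial_u^i\partial_{(v,\mu)}^jf$ with $i+2j\le4$ exist and are continuous. The function $g$ is smooth and $g=\OO(|u|^2)$.
\medskip

Put $L=\partial_uf(0,0,0)$, $\Lambda=D\partial_x^2+L$, and $\widehat\Lambda(k)=L-k^2D$. At $\mu=0$ the origin loses stability through a Hopf bifurcation at the wave number $k=0$.
\medskip

{\bf (Spec)} $L$ has simple eigenvalues $\pm i\omega_0$ with $\omega_0>0$. Its other eigenvalues, and all eigenvalues of $\widehat\Lambda(k)$ for $k\ne0$, have negative real part. The eigenvalue curve $\lambda_1(k)$ through $i\omega_0$ satisfies $\re\lambda_1''(0)<0$, and the critical eigenvalues cross the imaginary axis with positive speed as $\mu$ increases.
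\medskip

Let $LU=i\omega_0U$ and $\mu=\eps^2$. The ansatz $u\approx\eps A(X,T)e^{i\omega_0t}U+\mathrm{c.c.}$, $v\approx\eps^2B(X,T)$, with $X=\eps x$ and $T=\eps^2t$, leads to the amplitude system
\begin{equation}\label{amp}
\begin{split}
\partial_TA&=a_0\partial_X^2A+a_1A+a_2AB-a_3|A|^2A,\\
\partial_TB&=d_v\partial_X^2B+b_1\partial_X^2|A|^2,
\end{split}
\end{equation}
with $a_j\in\C$ and $b_1\in\R$. The coefficients which matter here are defined in Section~\ref{secnf}. We write $c_j=\re a_j$ and assume
\medskip

{\bf (Coeff)} \quad $c_3>0$ \quad and \quad $\displaystyle q:=1+\frac{b_1c_2}{d_vc_3}>0$.
\medskip

This is the condition of \cite{GLSZ}, where $q$ is written as $1+\alpha^{-1}\beta$ and $a_2$ is real.

Without the conservation law, small solutions exist globally on the real line. This was shown by Schneider \cite{Schn98}; see \cite{MS95,SU17} for the underlying Ginzburg-Landau theory. Amplitude systems like \eqref{amp} were derived in \cite{MC00} and justified on the time scale $\eps^{-2}$ in \cite{HSZ11,DKSZ16}. For such a system with real coefficients, small bounded perturbations of stable rolls are controlled in \cite{HRS} for exponentially long times, and in special cases for all times. The work closest to ours is that of Gauss, Logioti, Schneider, and Zimmermann. They prove \cite[Theorem 1.4]{GLSZ} that solutions of \eqref{rd1}-\eqref{rd2} of period $2\pi/\eps$ with $u(0)=\OO(\eps)$ and $v(0)=\OO(\eps^2)$ are global and enter an absorbing ball. They leave the problem on the real line open.

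Our aim is to find out how large the domain may be. The answer involves an anomalous exponent going back to \cite{BS69}. Let $0<a_-\le a_+$. By \cite{KPV91}, see also \cite[Theorem 1.1]{AT10}, there is a unique $\kappa<1$ for which
\begin{equation}\label{bar}
\max\{a_-\Phi'',a_+\Phi''\}+\frac\xi2\Phi'+\frac{1-\kappa}2\Phi=0,\qquad \xi\in\R,
\end{equation}
has a $C^2$ solution with $0<\Phi\le Ce^{-c\xi^2}$. This solution is unique up to a factor, and hence even. By scaling, $\kappa$ depends only on $a_-/a_+$. We write $\kappa(q)$ for its value when $\{a_-,a_+\}=\{1,q\}$. By Lemma~\ref{lemk} below, $\kappa(1)=0$, $0<\kappa(q)<1$ for $q\neq1$, $\kappa(q)\to0$ for $q\to1$, and $\kappa(q)\to1$ for $q\to0$.

We measure solutions by
$$[u,v]_n=\|u\|_{H^{n+1}_{l,u}}+\|v\|_{H^n_{l,u}}^{1/2},$$
and denote the conserved spatial mean of a periodic $v$ by $\bar v$.

\begin{theorem}\label{thm1}
Assume {\bf (Reg)}, {\bf (Spec)}, and {\bf (Coeff)}, and fix $\nu\in(\kappa(q),1)$. Let $n=0$, or let $n\in\N_0$ be arbitrary if $f$ is smooth. There are $c,C>0$ such that whenever
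$$|\mu|\le\delta^2,\qquad[u_0,v_0]_n\le\delta,\qquad\delta^{-1}\le\ell\le c\,\delta^{-2/\nu},$$
the unique solution of \eqref{rd1}-\eqref{rd2} in $H^{n+1}_{l,u}\times H^n_{l,u}$ with initial condition $(u_0,v_0)$ has the following properties.
\begin{itemize}
\item[(i)] It exists for $0\le t\le\ell^2$, and there
\begin{equation}\label{main}
[u(t),v(t)]_n\le C\delta\,(\delta\ell)^{\nu/(2-\nu)}.
\end{equation}
\item[(ii)] If $(u_0,v_0)$ has period $\ell$, then the solution is global and \eqref{main} holds for all $t\ge0$.
\item[(iii)] If in (ii) also $|\mu|+|\bar v|\le\eps^2$ with $\ell^{-1}\le\eps\le\delta$, then
$$[u(t),v(t)]_n\le C\eps\,(\eps\ell)^{\nu/(2-\nu)}\qquad\text{for all }t\ge C(\delta\ell/\eps)^2.$$
\item[(iv)] If $b_1=0$, then, without any periodicity, the solution exists and satisfies $[u(t),v(t)]_n\le C\delta$ for $0\le t\le e^{c/\delta}$.
\end{itemize}
\end{theorem}

\begin{remark}
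The choice $\ell=2\pi/\eps$, $\delta=C_1\eps$ gives \cite[Theorem 1.4]{GLSZ}. We read that theorem with $\eps_0$ depending on $C_1$ and with the normalization $\bar v=0$ of \cite[Theorem 2.6]{GLSZ}. Because of the equilibria $(0,v^*)$, an absorbing ball requires some restriction on $\bar v$.

Since $\nu<1$, Theorem~\ref{thm1} covers periods beyond $\eps^{-2}$, and times beyond $\eps^{-4}$ on the real line, for every system satisfying {\bf (Coeff)}. For the period $2\pi/\eps$, the set of absorbed initial conditions grows from size $\OO(\eps)$ to size $c\,\eps^{\nu/2}\gg\eps^{1/2}$. Part (iv) proves the exponential time scale predicted in \cite[Remark 6.2]{GLSZ}.
\end{remark}

For $q<1$ the exponent $\kappa(q)$ cannot be lowered.

\begin{theorem}\label{thm2}
Let $0<q<1$ and $0<\nu<\kappa(q)$. There are constants $C,C',C''>0$ and a system satisfying {\bf (Reg)}, {\bf (Spec)}, and {\bf (Coeff)} with this $q$, such that for $\mu=\eps^2$ and every small $\eps>0$ some solution of period $C'\eps^{-2/\nu}$, with $[u_0,v_0]_0\le C\eps$ and $\bar v=0$, blows up at time $C''\eps^{-4/\nu}$. The function $f$ is smooth outside the origin and belongs to $C^j$ for all integers $j<1+1/\nu$.
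\end{theorem}

In particular, $\eps^{-2}$ and $\eps^{-4}$ are the best powers valid for the whole class of systems in Theorem~\ref{thm1}. More regularity does not restore global existence on the real line.

\begin{theorem}\label{thm3}
Let $0<q<1$ and $\eta>0$. There are $C>0$ and a system with $f,g\in C^\infty$ satisfying {\bf (Reg)}, {\bf (Spec)}, and {\bf (Coeff)} with this $q$, such that for $\mu=\eps^2$ and every small $\eps>0$ some solution on $\R$ with $[u_0,v_0]_0\le C\eps$ blows up before time $\exp(|\log\eps|^{1+\eta})$.
\end{theorem}

\begin{remark}
We do not approximate by solutions of \eqref{amp}. Instead we look at scales much longer than the Ginzburg-Landau scale. A plane wave of \eqref{amp} has $c_3|A|^2=c_1+c_2B-c_0k^2$, so $c_3|A|^2$ can be any fraction of the growth rate $c_1+c_2B$. Thus $B$ should diffuse with an unknown coefficient between $d_v$ and $qd_v$. We prove this for weak limits of arbitrary small solutions of \eqref{rd1}-\eqref{rd2}. The largest possible concentration for such a diffusion is governed by $\kappa(q)$.

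The passage to the limit uses the idea of compensated compactness \cite{Ta79}, and the iteration over scales follows Avellaneda and Lin \cite{AL87}. For the counterexamples we choose the solution first and the nonlinearity afterwards, as Pierre and Schmitt \cite{PS97} did for systems with dissipation of mass.
\end{remark}

The {\bf plan of the paper} is this. Section~\ref{seclin} deals with the linear limit equation. Section~\ref{secprep} contains a normal form and two a priori estimates. The large scale limit is taken in Section~\ref{seclim}, and Theorem~\ref{thm1} is deduced in Section~\ref{secglob}. Theorems~\ref{thm2} and \ref{thm3} are proved in Section~\ref{secblow}. Section~\ref{secdisc} discusses the hypotheses and what remains open. The lemmas are proved in the appendices.
\medskip

{\bf Notation.} $H^n_{l,u}$ denotes the uniformly local Sobolev space of \cite[\S8.3.1]{SU17}. We put
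$$N(t)=\|u(t)\|_\infty^2+\|v(t)\|_\infty,\qquad R=|u|^2+|v|+|\mu|,$$
and $Q_r(x,t)=(x-r,x+r)\times(t-r^2,t)$, $Q_r=Q_r(0,0)$. Mean values are written $\fint$. Constants $c,C>0$ may change from line to line.

\section{Analysis of the limit equation}\label{seclin}

The limit equation is
\begin{equation}\label{lim}
\partial_TV=\partial_X^2(aV),\qquad a_-\le a(X,T)\le a_+,
\end{equation}
with a measurable coefficient $a$. Krylov \cite{Kr16} used self-similar profiles of the type \eqref{bar} for equations with measurable coefficients in one dimension. We claim no novelty for the two lemmas of this section, but prove them in the form we need.

For an even measurable $a:\R\to[a_-,a_+]$ let $e_a(\xi)=\exp\int_0^\xi\frac{s}{2a(s)}\,ds$, let $\Sigma=\{\chi\in H^1(\R):\xi\chi\in L^2\}$, and let
\begin{equation}\label{ray}
\gamma(a)=\inf_{0\ne\chi\in\Sigma}\ \frac{2\int(\chi'-\xi\chi/(4a))^2\,d\xi}{\int\chi^2/a\,d\xi}.
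\end{equation}
With $\phi=e_a^{-1/2}\chi$ the numerator is $2\int e_a\phi'^2$, and the Euler-Lagrange equation is
\begin{equation}\label{ev}
a\phi''+\frac\xi2\phi'+\frac\gamma2\phi=0.
\end{equation}

\begin{lemma}\label{lemk}
(i) The infimum \eqref{ray} is attained by a positive even function. The map $a\mapsto\gamma(a)$ is continuous under convergence almost everywhere, and $\gamma(a)=1$ for constant $a$.

(ii) We have $\gamma(a)\ge1-\kappa$. There is a $\xi_0>0$ such that equality holds if $a=a_-$ for $|\xi|<\xi_0$ and $a=a_+$ for $|\xi|>\xi_0$.

(iii) We have $\kappa(1)=0$, $\kappa(q)>0$ for $q\ne1$, $\kappa(q)\to0$ for $q\to1$, and $1-\kappa(q)\le C\sqrt q$ for $q<1$.
\end{lemma}

\begin{lemma}\label{lemlin}
If $V\in L^2(Q_1)$ solves \eqref{lim} in the sense of distributions, then
$$\fint_{Q_r}V^2\le Cr^{-2\kappa}\fint_{Q_1}V^2\qquad(0<r\le1/8),$$
where $C$ depends only on $a_\pm$.
\end{lemma}
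\noindent{\bf Proof.} Both lemmas are proved in Appendix~\ref{appA}.\qed

\section{Some preparations}\label{secprep}

\subsection{Local existence}\label{secloc}

We use the following standard consequences of the variation of constants formula and parabolic smoothing, cf.\ \cite{He81} and \cite[Remark 5.1]{GLSZ}. Let $\lambda$ be small and $|\mu|\le\lambda^2$. If $[u_0,v_0]_n\le\lambda$, there is a unique solution on $[0,2]$. It is classical for $t>0$ and satisfies $[u,v]_n\le C\lambda$ on $[0,2]$ and $N\le C\lambda^2$ on $[1,2]$. If $N\le\lambda^2$ on $[t-1,t]$, then $[u(t),v(t)]_n\le C\lambda$ and $\|\partial_xv(t)\|_\infty\le C\lambda^2$. Hence it suffices to bound $N$.

\subsection{The normal form transformation}\label{secnf}

Write $u=zU+\bar z\bar U+y$, with $y$ in the stable subspace of $L$, and put $\rho=|z|^2$. We give $u$ the weight one and $v,\mu$ the weight two. By {\bf (Reg)},
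$$f=Lu+f_2(u)+f_3(u)+(\mu L_1+vL_2)u+\OO(R^2),$$
with matrices $L_1,L_2$ and homogeneous polynomials $f_j$ of degree $j$.

Consider the operator $P\mapsto\partial_uP\cdot Lu-i\omega_0P$ on polynomials. It is invertible on those which vanish for $y=0$, since there its eigenvalues have negative real part. It multiplies $z^j\bar z^l$ by $i(j-l-1)\omega_0$. So the only resonant monomials of weight two or three are $\mu z$, $vz$, and $\rho z$. Solving weight by weight, we find a polynomial $\zeta(u,v,\mu)$ with
\begin{equation}\label{nf1}
\partial_u\zeta\cdot f=i\omega_0\zeta+(a_1\mu+a_2v-a_3\rho)z+\OO(R^2),
\end{equation}
where $\zeta-z$ has only terms of weight two and three and vanishes for $u=0$. This defines the coefficients $a_1,a_2,a_3$ in \eqref{amp}.

Since $0$ and $\pm2i\omega_0$ are not eigenvalues of $L$, there is a quadratic map $\mathcal B:\R^d\to\R^d$, depending only on $z,\bar z$, with
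\begin{equation}\label{nfB}
\mathcal B'(u)Lu-L\mathcal B(u)=f_2(u-y).
\end{equation}
Let $\tilde y$ be the stable component of $u-\mathcal B(u)$. Then, for small $R$,
\begin{equation}\label{nf2}
\partial_u\tilde y\cdot f=L\tilde y+\OO(|u||\tilde y|+R^{3/2}).
\end{equation}
For $R\le\lambda^2\ll1$ we also have, with $b_1\in\R$ as in \eqref{amp} and some $b_2\in\C$,
\begin{equation}\label{gexp}
g=b_1\rho+\re(b_2z^2)+\OO(\lambda|\tilde y|+\lambda R),\qquad|u|^4\le C(\rho^2+\lambda^2|\tilde y|^2).
\end{equation}

\subsection{Two a priori estimates}

The first estimate is a local energy inequality. Its errors are small compared with $\int R^2$, however large the domain and however unevenly $R$ is distributed.

\begin{lemma}\label{lemen}
Let $(u,v)$ be a solution with $R\le\lambda^2$, where $\lambda$ is sufficiently small. Let $\varphi(x,t)$ be smooth, vanish for $x$ outside a bounded interval $I$, and satisfy $|\varphi|+r|\varphi_x|+r^2|\varphi_{xx}|+r^2|\varphi_t|\le C_0$. Put
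$$\mathcal D=\int\varphi^2(|u_x|^2+v_x^2+|\tilde y|^2)\,dx,\qquad\mathcal R=\int_I(\lambda R^2+r^{-2}R)\,dx.$$
There is a functional $E$, bounded above and below by positive multiples of $\int\varphi^2(|u|^2+v^2)\,dx$, with
\begin{equation}\label{en}
\frac{dE}{dt}+c\mathcal D\le2\int\varphi^2(c_1\mu+c_2v-c_3\rho)\rho\,dx+C\mathcal R.
\end{equation}
If $h=v$, or if $h\in[0,\lambda^2]$ is a constant, then
\begin{equation}\label{osc}
\Big|\Big(\frac d{dt}-2i\omega_0\Big)\int\varphi^2hz^2\,dx\Big|\le C\Big(\lambda\mathcal D+\mathcal R+\lambda\int_Ih^2\,dx\Big).
\end{equation}
The constants depend only on the system and on $C_0$.
\end{lemma}
\noindent{\bf Proof.} See Appendix~\ref{appB}.\qed
\medskip

We extend solutions by zero to negative times and define
$$m(r,x,t)=\Big(\fint_{Q_r(x,t)}|u|^4+v^2\Big)^{1/2},\qquad M(r,t)=\sup_{x\in\R}m(r,x,t).$$
We omit $x$ and $t$ when they are fixed. Clearly
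\begin{equation}\label{triv}
m(r')\le(r/r')^{3/2}m(r)\qquad\text{for }r'\le r.
\end{equation}
The second estimate turns bounds on $M$ into pointwise bounds.

\begin{lemma}\label{lempt}
There is an $\eta_0>0$ such that the following holds for all sufficiently small $\lambda$. Let $|\mu|\le\lambda^2$, let $N\le4\lambda^2$ on $[t-\lambda^{-2},t]\cap[0,\infty)$, and let $M(1/\lambda,t)\le\eta_0\lambda^2$. If $t<\lambda^{-2}$, let also $N(0)\le\eta_0\lambda^2$. Then $N(t)\le\lambda^2$.
\end{lemma}
\noindent{\bf Proof.} See Appendix~\ref{appC}.\qed

\section{The large scale limit}\label{seclim}

\begin{theorem}\label{thstep}
Let $\kappa(q)<\nu<1$. There are $K,\lambda_*>0$ and $\vartheta\in(0,1/16]$ with $1/\vartheta\in\N$ such that the following holds. Let $(u,v)$ be a solution with $N+|\mu|\le\lambda_*^2$ on $[0,t]$ and $N(0)\le\delta^2$. Put
$$\mathcal E(r)=|\mu|+r^{-2}+\delta^2\,\mathbf 1_{\{r^2>t\}}.$$
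Then for all $r>0$
\begin{align}
M(\vartheta r,t)&\le\vartheta^{-\nu}M(r,t)+K\mathcal E(r),\label{step1}\\
M(\vartheta r,t)&\le\vartheta^{2}M(r,t)+K(\mathcal E(r)+v_*),\label{step2}
\end{align}
where $v_*=\sup_{\R\times[0,t]}|v|$. If the solution has period $\ell$ and $r\ge K\ell$, then \eqref{step2} also holds with $v_*=|\bar v|$.
\end{theorem}

\noindent{\bf Proof.} We prove the inequalities for $m$ at an arbitrary point $x$. The number $\vartheta$ is fixed in step e), by constants which depend only on the system and on $\nu$. Suppose that one of the three assertions fails along a sequence of solutions and cylinders $Q_{r_j}(x_j,t_j)$ with $K=j\to\infty$ and $\lambda_*=1/j$. We mostly drop the index and write $m=m(r)$. Then $m>0$, and \eqref{triv} shows that $\mathcal E(r)/m\to0$. Hence
\begin{equation}\label{small}
\mu/m\to0,\qquad mr^2\to\infty,\qquad\mathbf 1_{\{r^2>t\}}\delta^2/m\to0.
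\end{equation}
If \eqref{step2} fails, then also $v_*/m\to0$.

Let $V_j,P_j,G_j,Z_j$ be the functions $v/m$, $\rho/m$, $g/m$, $z^2/m$ at the point $(x_j+r_jX,t_j+r_j^2T)$. They are bounded in $L^2(Q_1)$. Along a subsequence $V_j\rightharpoonup V$ and $P_j\rightharpoonup P\ge0$, with $\fint_{Q_1}V^2\le1$. Fix $\varphi\in C_c^\infty((-1,1)\times(-1,0])$, and use the same letter for this function in the original variables.

a) {\it The energy inequality.} We integrate \eqref{en}, starting at time $\max(0,t-r^2)$. The initial energy vanishes if $r^2\le t$. Otherwise it is at most $Cr\delta^2$, which is $o(m^2r^3)$ by \eqref{small}. Moreover,
$$\int\mathcal R\,dt\le C(\lambda_*m^2r^3+mr)=o(m^2r^3).$$
It follows that
\begin{equation}\label{enlim}
\sup E+\int\mathcal D\,dt\le Cm^2r^3,\qquad\liminf_{j\to\infty}\iint\varphi^2(c_2V_j-c_3P_j)P_j\ge0.
\end{equation}

b) {\it The oscillatory terms.} We integrate \eqref{osc} with $h=m$ and with $h=v$. The boundary terms are at most $C\lambda_*^2\sup E$. Thus $\iint\varphi^2Z_j\to0$ and $\iint\varphi^2V_jZ_j\to0$. Since $\varphi$ is arbitrary, $Z_j\rightharpoonup0$. By \eqref{gexp} and \eqref{enlim},
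$$\varphi\,(G_j-b_1P_j-\re(b_2Z_j))\to0\quad\text{in }L^2.$$
In particular $G_j\rightharpoonup b_1P$.

c) {\it The conservation law.} If $r^2>t$, let $V_j^0$ be the rescaled version of the function which is $m^{-1}e^{sd_v\partial_x^2}v(0)$ at times $s>0$ and zero before. Otherwise let $V_j^0=0$. Then $V_j^0\to0$ uniformly, and
$$\partial_T(V_j-V_j^0)=\partial_X^2\big(d_v(V_j-V_j^0)+G_j\big)$$
holds in all of $Q_1$. In the limit,
\begin{equation}\label{conslim}
\partial_TV=\partial_X^2(d_vV+b_1P).
\end{equation}
Put $Y_j=\varphi(V_j-V_j^0-V)$ and $\Pi_j=d_vY_j+\varphi(G_j-b_1P)$. Then $\partial_TY_j-\partial_X^2\Pi_j$ is bounded in $L^2H^{-1}$. The $Y_j$ have supports in a fixed bounded set and tend weakly to zero in $L^2$, and $\partial_TY_j$ is bounded in $L^2H^{-2}$. By the Aubin-Lions lemma, $Y_j\to0$ in $L^2H^{-1}$. Testing with $(1-\partial_X^2)^{-1}Y_j$ gives
\begin{equation}\label{divcurl}
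\tfrac12\|Y_j(0)\|_{H^{-1}}^2+\iint\Pi_jY_j\le C\|Y_j\|_{L^2H^{-1}}\to0.
\end{equation}

d) {\it The defects.} Along a further subsequence, let $\Delta_{VV},\Delta_{VP},\Delta_{PP}$ be the limits of the integrals of
$$\varphi^2(V_j-V)^2,\qquad\varphi^2(V_j-V)(P_j-P),\qquad\varphi^2(P_j-P)^2.$$
By b) and \eqref{divcurl}, $d_v\Delta_{VV}+b_1\Delta_{VP}\le0$. Together with $\Delta_{VP}^2\le\Delta_{VV}\Delta_{PP}$ this yields
$$\Delta_{VV}\le\frac{b_1^2}{d_v^2}\Delta_{PP},\qquad\Delta_{VP}=-\sigma\frac{b_1}{d_v}\Delta_{PP}\quad\text{for some }\sigma\in[0,1].$$
Therefore $c_3\Delta_{PP}-c_2\Delta_{VP}=c_3(1+\sigma(q-1))\Delta_{PP}$, and \eqref{enlim} gives
\begin{equation}\label{defect}
c_3\min(1,q)\,\Delta_{PP}\le\iint\varphi^2(c_2V-c_3P)P.
\end{equation}
By {\bf (Coeff)} the left-hand side is nonnegative. Since $\varphi$ is arbitrary, $(c_2V-c_3P)P\ge0$ almost everywhere. So $c_3P=\theta c_2V$ with a measurable function $0\le\theta\le1$. Hence \eqref{conslim} is the equation \eqref{lim} with $a=d_v(1+\theta(q-1))$, which lies between $d_v$ and $qd_v$.

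e) {\it Conclusion.} By d), both $\Delta_{PP}$ and $\Delta_{VV}$ are bounded by $C\iint\varphi^2V^2$, with $C$ independent of $\varphi$. Choose $0\le\varphi\le1$ with $\varphi=1$ on $Q_\vartheta$ and support in the closure of $Q_{2\vartheta}$. From \eqref{gexp}, \eqref{enlim}, and Lemma~\ref{lemlin} we get
$$\limsup_{j\to\infty}\frac{m(\vartheta r)^2}{m(r)^2}\le C\fint_{Q_{2\vartheta}}V^2\le C_1\vartheta^{-2\kappa},$$
where $C_1$ depends only on the system. We take $\vartheta$ so small that $C_1\vartheta^{-2\kappa}<\vartheta^{-2\nu}$. This contradicts the failure of \eqref{step1}.

If \eqref{step2} fails, then either $V_j\to0$ uniformly, or $V_j$ is periodic in $X$ with period and mean tending to zero. In both cases $V=0$. So $m(\vartheta r)/m(r)\to0$, which is again a contradiction.\qed

\section{The global existence and uniqueness result}\label{secglob}

We now prove Theorem~\ref{thm1}. By Section~\ref{secloc}, after shifting time by one and enlarging $\delta$ by a fixed factor, we may assume $N(0)+|\mu|\le\delta^2$. It remains to estimate $N$. In steps a)-c) we fix $t>0$ and suppose that $N+|\mu|\le\lambda_*^2$ on $[0,t]$. We may take $K\ge1/\vartheta$.

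a) {\bf The diffusive scale.} Let $r\ge\sqrt t$. The part of a cylinder $Q_{r/\vartheta}(x,t)$ on which the solution is nonzero is covered, up to a null set, by $1/\vartheta$ cylinders $Q_r(x',t)$. Hence $M(r/\vartheta)\le\vartheta M(r)$. By \eqref{step1}, $M(r)\le\vartheta^{1-\nu}M(r)+K(2\delta^2+r^{-2})$, and so
\begin{equation}\label{top}
M(r)\le C(\delta^2+r^{-2})\qquad(r\ge\sqrt t).
\end{equation}

b) {\bf The scale $\ell$.} For $t\le\ell^2$, \eqref{top} gives $M(\ell)\le C\delta^2$. Now let $t\ge\ell^2$ and let the solution have period $\ell$. We apply \eqref{step2}, with $v_*=|\bar v|$, to $r=\sqrt t,\vartheta\sqrt t,\dots$ until we reach a radius in $[\ell,K\ell)$. With \eqref{top} and \eqref{triv} we obtain
$$M(\ell)\le C\big(\delta^2\ell^2/t+|\mu|+|\bar v|+\ell^{-2}\big).$$
Put $b=\delta$ in the situations (i) and (ii). In the situation (iii) put $b=\eps$ and assume $t\ge(\delta\ell/\eps)^2$. In all cases
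$$b\ell\ge1,\qquad M(\ell)\le Cb^2,\qquad\mathcal E(r)\le2b^2+r^{-2}\quad(r\le\ell).$$

c) {\bf Smaller scales.} Iterating \eqref{step1}, summing two geometric series, and using \eqref{triv} for intermediate radii, we find
\begin{equation}\label{morrey}
M(r)\le C\big(b^2(\ell/r)^\nu+r^{-2}\big)\qquad(r\le\ell).
\end{equation}
Let $C_*\ge K_1\ge1$ and
$$\lambda\ge\lambda_b:=C_*b\,(b\ell)^{\nu/(2-\nu)}=C_*(b^2\ell^\nu)^{1/(2-\nu)}.$$
Then $K_1/\lambda\le\ell$, and \eqref{triv} and \eqref{morrey} give
\begin{equation}\label{good}
M(1/\lambda)\le K_1^{3/2}M(K_1/\lambda)\le C\big(K_1^{3/2}C_*^{\nu-2}+K_1^{-1/2}\big)\lambda^2\le\eta_0\lambda^2,
\end{equation}
if first $K_1$ and then $C_*\ge\eta_0^{-1/2}$ are chosen large.

d) {\bf Proof of (i) and (ii).} Take $\lambda=\lambda_\delta$. If the constant $c$ in the theorem is small, then so is $\delta^2\ell^\nu$. Hence $5\lambda^2\le\lambda_*^2$, and Lemma~\ref{lempt} is applicable. If $N\le4\lambda^2$ on $[0,t]$, where $t\le\ell^2$ in case (i), then \eqref{good} and Lemma~\ref{lempt} give $N(t)\le\lambda^2$. By continuity and Section~\ref{secloc}, the solution exists on the asserted time interval and satisfies $N\le\lambda_\delta^2$ there.

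e) {\bf Proof of (iii).} By d), the estimate \eqref{good} holds for all $\lambda\ge\lambda_\eps$ and $t\ge(\delta\ell/\eps)^2$. Let $t_1\ge(\delta\ell/\eps)^2$ and $\lambda_\eps\le\lambda\le\lambda_\delta$. If $N\le4\lambda^2$ on $[t_1,\infty)$, then Lemma~\ref{lempt} gives $N\le\lambda^2$ on $[t_1+\lambda^{-2},\infty)$. We use this for the values $\lambda=2^j\lambda_\eps\le\lambda_\delta$ in decreasing order. After an additional time of at most $2\lambda_\eps^{-2}\le2\ell^2$ we have $N\le\lambda_\eps^2$.

f) {\bf Proof of (iv).} By d) with $\ell=1/\delta$, we have $N\le C\delta^2$ on $[0,\delta^{-2}]$. Let $\lambda=C_2\delta$ with $C_2$ large, and suppose that $N\le4\lambda^2$ on $[0,t]$ with $t\ge\delta^{-2}$. From the time $t_1=\delta^{-2}/2$ on, the estimate \eqref{rough} of Appendix~\ref{appC} gives $|u_x|^2\le C\lambda^3$ and $|u_{xx}|+|y|\le C\lambda^2$. Put $G=\re(b_2z^2/(2i\omega_0))$. Since $b_1=0$, we have $g=G_t+\OO(\lambda^3)$ and $G_{xx}=\OO(\lambda^3)$. Consequently,
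$$(\partial_t-d_v\partial_x^2)(v-G_{xx})=\partial_x^2\OO(\lambda^3).$$
We use the variation of constants formula for this equation on $[t_1,t-1]$, and for \eqref{rd2}, with $\partial_xg=\OO(\lambda^{5/2})$, on $[t-1,t]$. As $\partial_x^2e^{sd_v\partial_x^2}$ has norm $\OO(1/s)$ on $L^\infty$, we get
$$\|v(t)\|_\infty\le\|v(t_1)\|_\infty+C\lambda^{5/2}+C\lambda^3\log t.$$
If $\log t\le c/\delta$, with $c$ small depending on $C_2$, then $v_*\le C\delta^2$ with $C$ independent of $C_2$. Since $M$ is bounded, we can iterate \eqref{step2} from arbitrarily large radii. This gives $M(r)\le C(\delta^2+r^{-2})$ for all $r$. As in \eqref{good}, $M(1/\lambda)\le\eta_0\lambda^2$ for large $C_2$, and we conclude as in d).\qed

\section{Blow-up of small solutions}\label{secblow}

Let $0<q<1$ and identify $u\in\R^2$ with $z\in\C$. Both examples have the form
\begin{equation}\label{ex}
\begin{split}
\partial_tz&=\partial_x^2z+\big(i+\mu+v-|z|^2+F(w,p,\mu)\big)z,\\
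\partial_tv&=\partial_x^2v-(1-q)\partial_x^2|z|^2,
\end{split}
\end{equation}
where $w=\mu+v$ and $p=w-(1-q)|z|^2$. The function $F$ will be $\OO(R^{3/2})$. Therefore {\bf (Spec)} holds, $a_0=\dots=a_3=d_v=1$, and $b_1=q-1$. So {\bf (Coeff)} holds with the given $q$.

Suppose that $w,p,\theta$ are smooth functions of $(x,t)$, even in $x$, with
\begin{equation}\label{wp}
w_t=p_{xx},\qquad qw\le p<w,\qquad\theta_x^2=\frac{p-qw}{1-q}.
\end{equation}
Put $\rho=(w-p)/(1-q)>0$, so that $\theta_x^2=w-\rho$, and define the even functions
\begin{equation}\label{F12}
F_1=\frac{(\partial_t-\partial_x^2)\sqrt\rho}{\sqrt\rho},\qquad F_2=\theta_t-\frac{(\rho\theta_x)_x}\rho.
\end{equation}
By direct computation, $z=\sqrt\rho\,e^{i(t+\theta)}$ and $v=w-\mu$ solve \eqref{ex} provided that $F(w,p,\mu)=F_1+iF_2$ at every point $(x,t)$. We shall choose $(w,p)$ so that its value determines $(x,t)$ up to symmetry. Then this identity can serve as the definition of $F$. We use repeatedly that a smooth even function of $x$ is a smooth function of $x^2$, with corresponding bounds on the derivatives \cite{Wh43}.

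\subsection{Proof of Theorem \ref{thm2}}

a) {\bf A self-similar solution.} Apply Lemma~\ref{lemk} with $[a_-,a_+]=[q,1]$. Since $\nu<\kappa$, there is an $a_\infty\in(q,1)$ such that the step function equal to $q$ for $|\xi|<\xi_0$ and to $a_\infty$ elsewhere has $\gamma<1-\nu$. For $x\ne0$ the pair
\begin{equation}\label{tail}
p=a_\infty|x|^{-\nu}+2t|x|^{-\nu-2},\qquad w=|x|^{-\nu}+\int_0^tp_{xx}\,dt'
\end{equation}
solves $w_t=p_{xx}$. It is homogeneous of degree $-\nu$ under $(x,t)\mapsto(rx,r^2t)$, and
\begin{equation}\label{trans}
\partial_t(p/w)|_{t=0}=\big(2-a_\infty^2\nu(\nu+1)\big)x^{-2}>0.
\end{equation}
So for large $\xi=x/\sqrt{-t}$ the quotient $p/w$ is a function $a^\sharp(\xi)$ with positive derivative and limit $a_\infty$.

Let $\mathcal A$ be the convex set of smooth even functions $a$ with $a(0)=q$, $a''(0)>0$, $a'>0$ on $(0,\infty)$, and $a=a^\sharp$ for all sufficiently large $\xi$. The step function above and the constant $a_\infty$ are both limits almost everywhere of elements of $\mathcal A$. By Lemma~\ref{lemk} and the intermediate value theorem, some $a\in\mathcal A$ has $\gamma(a)=1-\nu$.

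The pair
$$p=(-t)^{-\nu/2}(e_a\phi)(\xi),\qquad w=p/a(\xi)$$
solves $w_t=p_{xx}$ if and only if $\phi$ solves \eqref{ev} with $\gamma=1-\nu$. We take the $\phi$ which belongs to the positive minimizer in \eqref{ray}. For large $\xi$, \eqref{tail} provides another solution of \eqref{ev}. For both solutions, $\chi=e_a^{1/2}\phi$ lies in $H^1$ near $+\infty$. The Wronskian of the two functions $\chi$ is constant and integrable, hence zero. After normalization our pair therefore equals \eqref{tail} for large $|\xi|$. In particular it is smooth and positive on $\{t\le0\}\setminus\{(0,0)\}$.

The quotient $p/w$ determines $|\xi|\in[0,\infty]$, and then $w$ determines the scale. By the definition of $\mathcal A$ and by \eqref{trans}, the map $(x^2,t)\mapsto(w,p)$ is a diffeomorphism onto the sector $\{0<qw\le p\le a_\infty w\}$.

b) {\bf A periodic solution.} We keep this solution for $|x|\le1$ and $-s_0\le t\le0$, with $s_0$ small. For $1/2\le x\le3$ we set
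$$p=p_0+tp_1,\qquad w=w_0+tp_0''+\tfrac12t^2p_1''.$$
The smooth functions $w_0,p_0,p_1$ of $x$ are given by \eqref{tail} for $x\le1$, and near $x=3$ by
$$w_0=1-(x-3)^2,\qquad p_0=q-\tfrac q2(x-3)^2,\qquad p_1=-q^2.$$
In between, we choose $w_0>0$ with $x=2$ as its only critical point in $(0,3)$. We choose $p_0/w_0$ with negative derivative on $(1,3)$, and with second derivative at $x=2$ so negative that $p_0''(2)<0$.

The Jacobian of $(x,t)\mapsto(w,p)$ at $t=0$ is $J=w_0'p_1-p_0'p_0''$. It is negative for $x\le1$ by \eqref{trans}, and it equals $q^2(x-3)$ near $x=3$. At $x=2$ it is negative whatever $p_1$ is, because $p_0'(2)<0$. At all other points $w_0'\ne0$. Since $J$ is affine in $p_1$, a partition of unity gives a $p_1$ with $J<0$ on $(0,3)$.

Near $x=3$ we have $p-qw=\frac q2(x-3)^2$, and $((x-3)^2,t)\mapsto(w,p)$ is an invertible affine map. We extend $w,p$ evenly and with period $6$. For small $s_0$ we have $qw<p<w$ on $0<x<3$.

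The curve $(w_0,p_0)$ is injective on $(0,3]$, since $w_0$ is strictly monotone on $(0,1]$, where $p_0/w_0=a_\infty$, and $p_0/w_0$ is strictly decreasing on $[1,3]$. An immersion which is injective on a compact set is injective near that set. So for each $x_1>0$, the map $(w,p)$ is injective on $[x_1,3]\times[-s_0,0]$ if $s_0$ is small. By a) it is injective for $0\le x\le1$. If $x_1$ and $s_0$ are small, the values of $w$ for $x\le x_1$ exceed all its values for $1\le x\le3$. Altogether,
\begin{equation}\label{emb}
(\cos(\pi x/3),t)\mapsto(w,p)
\end{equation}
is a proper smooth embedding of $([-1,1]\times[-s_0,0])\setminus\{(1,0)\}$ into $\R^2$. Outside a bounded set, its image is the sector from a).

c) {\bf The phase.} The function $p-qw$ vanishes exactly to second order at $x=0$ and $x=3$. So $(p-qw)/(1-q)$ has a smooth, odd, $6$-periodic square root $k$ which is positive on $(0,3)$. Let $k^\circ$ be the corresponding root for the self-similar solution, and put
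$$\theta=\int_0^xk\,dx'+\theta_0(t),\qquad\theta_0'=-\int_0^\infty k^\circ_t\,dx'.$$
The last integral converges, since $k_t^\circ=\OO(x^{-2-\nu/2})$. The function $\theta$ is even and $6$-periodic. For $0\le x\le1$ we have $\theta_t=-\int_x^\infty k_t^\circ\,dx'$. Hence $F_1$ and $F_2$ are smooth up to $t=0$ away from the singular points, and for $|x|\le1$ they are homogeneous of degree $-2$ and $-1-\nu/2$.

Through \eqref{emb} we regard $F_1,F_2$ as smooth functions of $(w,p)$. For large arguments they are homogeneous of degree $2/\nu$ and $1/2+1/\nu$. We extend them to smooth functions on $\R^2$ with the same homogeneity outside a disc. For this we extend the angular parts to the whole circle, and use a partition of unity on the remaining compact part of the image.

d) {\bf Scaling.} Let $\bar w>0$ be the mean of $w$, which does not depend on $t$. Put $\hat\mu=|\mu|/\bar w$ and define
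$$F(w,p,\mu)=\hat\mu^{2/\nu}F_1(w/\hat\mu,p/\hat\mu)+i\hat\mu^{1/2+1/\nu}F_2(w/\hat\mu,p/\hat\mu).$$
Both terms are independent of $\mu$ for $|(w,p)|\ge C|\mu|$. So they extend to smooth homogeneous functions on $\R^3\setminus\{0\}$. We put $F(0)=0$. With the weights of Section~\ref{secnf}, the two terms of $zF$ are homogeneous of degree $1+4/\nu$ and $2+2/\nu$. Hence all derivatives of $zF$ of weighted order less than $2+2/\nu$ exist, are continuous, and vanish at the origin. As $2+2/\nu>4$, this gives {\bf (Reg)} and the stated regularity.

Let $\mu=\eps^2$ and $r=\hat\mu^{-1/\nu}$. The functions $\hat\mu w$, $\hat\mu p$, and $\hat\mu^{1/2}r\theta$, evaluated at $(x/r,t/r^2)$, satisfy \eqref{wp}. The quantities \eqref{F12} are thereby multiplied by $r^{-2}=\hat\mu^{2/\nu}$ and $\hat\mu^{1/2}r^{-1}=\hat\mu^{1/2+1/\nu}$. So we have a solution of \eqref{ex} on $[-s_0r^2,0)$ with period $6r$ and $\bar v=\hat\mu\bar w-\mu=0$. At its initial time, $z=\OO(\eps)$ and $v=\OO(\eps^2)$, together with all spatial derivatives. Finally, $v(0,t)\to\infty$ for $t\to0$.\qed

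\subsection{Proof of Theorem \ref{thm3}}

Now we let the exponent decay slowly with the scale. For any smooth function $H$, evaluated at $x^2-2qt$, the pair
$$w=H+8x^2H'+4x^4H'',\qquad p=q(H-2x^2H')$$
satisfies $w_t=-2q(H'+8x^2H''+4x^4H''')=p_{xx}$. For $t\le0$ we use the coordinates $\tau=\log(x^2-2qt)\in\R$ and $\sigma=x^2e^{-\tau}\in[0,1]$. Fix $\eta_1\in(0,1)$ with $1/(1-\eta_1)<1+\eta$, and choose
$$H=\exp\Big(-\int_0^\tau\beta\Big),\qquad\beta(\tau)=(\tau_0^2+\tau^2)^{-\eta_1/2}.$$
With a dot for $d/d\tau$, we find
$$p=qH(1+2\beta\sigma),\qquad Y:=\frac{p-qw}p=\frac{\beta\sigma\big(10-4\sigma(1+\beta-\dot\beta/\beta)\big)}{1+2\beta\sigma}.$$
We consider these formulas on the larger strip $-1/10\le\sigma\le11/10$. For $\tau_0\to\infty$ the functions $\beta$, $\dot\beta/\beta$, and $\ddot\beta/\beta$ tend to zero uniformly. Hence, uniformly on the strip,
\begin{align*}
\partial_\tau\log p&=-\beta(1+o(1)),&\partial_\sigma\log p&=\beta(2+o(1)),\\
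\partial_\tau Y&=o(\beta),&\partial_\sigma Y&=\beta(10-8\sigma+o(1)).
\end{align*}
We fix a large $\tau_0$. Then $qw\le p<w$ for $0\le\sigma\le1$. The level sets of $p$ are graphs over $\sigma$ with bounded slope, and $Y$ increases strictly along them. Also $H\to\infty$ for $\tau\to-\infty$ and $H\to0$ for $\tau\to\infty$. So $(\sigma,\tau)\mapsto(w,p)$ is a proper embedding of the strip into $\R^2\setminus\{0\}$, and its Jacobian has modulus at least $cp^2\beta^2$. For $\tau\ge0$ all its derivatives are bounded, and $\beta\ge cp$. Thus, for $\tau\ge0$, every derivative of the inverse map is bounded by a power of $1/p$.

The odd square root of $(p-qw)/(1-q)$ has the form $k=xe^{-\tau/2}\tilde k(\sigma,\tau)$, where $\tilde k$ is smooth and has bounded derivatives for $\tau\ge0$. Define an even function $\theta$ by $\theta_x=k$ and $\theta_t=-\int_x^\infty k_t\,dx'$. For $\tau\ge0$, differentiation gives
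$$|\partial_x^j\partial_t^lk|\le Ce^{-(j+2l)\tau/2},\qquad|\partial_x^j\partial_t^l(F_1+iF_2)|\le Ce^{-(1+j+2l)\tau/2}.$$
By evenness, $F_1+iF_2$ is a smooth function of $(\sigma,\tau)\in[0,1]\times\R$, and all its derivatives are $\OO(e^{-\tau/2})$ for $\tau\to\infty$. Seeley's extension operator \cite{Se64} in the variable $\sigma$, followed by a cut-off, extends it to the larger strip with the same bounds and with support in $-1/20\le\sigma\le21/20$.

We transport this function to the $(w,p)$-plane, extend it by zero, and call the result $F$. It is smooth outside the origin. For $\tau\ge0$ we have $p\ge c\exp(-\tau^{1-\eta_1}/(1-\eta_1))$, so $e^{-\tau/2}$ decays faster than any power of $p$. Hence $F\in C^\infty(\R^2)$, and $F$ vanishes to infinite order at the origin.

For each $\mu$ we have obtained a solution of \eqref{ex} for all $t<0$, with $v(0,t)=H-\mu\to\infty$ for $t\to0$. For $\mu=\eps^2$ we start it at the time $-t_\eps$ at which $w(0,-t_\eps)=\eps^2$. Then $z=\OO(\eps)$ and $v=\OO(\eps^2)$ initially, together with all spatial derivatives. Moreover, $\log t_\eps\le C|\log\eps|^{1/(1-\eta_1)}<|\log\eps|^{1+\eta}$ for small $\eps$.\qed

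\section{Discussion}\label{secdisc}

\begin{remark}
As expected in \cite[Remark D.3]{GLSZ}, the condition $q>0$ cannot be dropped. Take \eqref{ex} with $F=0$ and $q<0$. Let $j\ge2$ and let $\langle\cdot\rangle$ be the mean over $(0,\pi/j)$. The functional $|q|\langle A^4\rangle-(1-q)\langle A^2\rangle^2$ attains its maximum on the set of real $A\in H^1_0(0,\pi/j)$ with $\langle A'^2-A^2\rangle\le1$. Concentrated functions show that the maximum is positive. A multiple of the maximizer, extended by odd reflection, therefore solves
$$A''+(1+B-A^2)A=0,\qquad B=(1-q)(A^2-\langle A^2\rangle).$$
Testing with $A$ gives $|q|\|A\|_\infty^2\ge j^2-1$. The solutions $z=\eps A(\eps x)e^{it}$, $v=\eps^2B(\eps x)$ have period $2\pi/\eps$ and $\bar v=0$. For large $j$ they violate Theorem~\ref{thm1}(iii). Stationary solutions of this nonlocal equation were studied in \cite{MC00}.
\end{remark}

\begin{remark}
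The diffusion coefficients may depend continuously on $\mu$. The estimates of Appendices~\ref{appB} and \ref{appC} then hold uniformly for $L-k^2D(\mu)$. In Section~\ref{seclim} the term $(d_v(\mu)-d_v(0))V_j$, which tends to zero in $L^2$, is added to $G_j$.
\end{remark}

\begin{remark}
Three questions are not settled here. The first is the endpoint $\nu=\kappa(q)$. The second is optimality for $q>1$. Our construction forces $p/w=q$ at the blow-up point, and this has to be the smaller of the two diffusivities. The third is the optimal lifespan for $C^\infty$ nonlinearities. For $q<1$ it lies between the algebraic bound of Theorem~\ref{thm1} and the slightly superalgebraic bound of Theorem~\ref{thm3}. The higher order terms in our examples are specially chosen, and we make no claim about blow-up for generic or analytic $f$.
\end{remark}

\appendix

\section{Proof of Lemmas \ref{lemk} and \ref{lemlin}}\label{appA}

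\noindent{\bf Proof of Lemma \ref{lemk}.} (i) For $\chi\in\Sigma$,
$$-\int\xi\chi\Big(\chi'-\frac{\xi\chi}{4a}\Big)=\frac12\int\chi^2+\int\frac{\xi^2\chi^2}{4a}.$$
So the numerator in \eqref{ray} is equivalent to $\|\chi\|_\Sigma^2$, uniformly in $a$. Since $\Sigma$ embeds compactly into $L^2$, a minimizer exists. Its modulus is a minimizer too, and is positive by \eqref{ev}. Thus the minimizer is unique up to a factor, and hence even.

Let $a_j\to a$ almost everywhere. Dominated convergence gives $\limsup\gamma(a_j)\le\gamma(a)$. Normalized minimizers for $a_j$ have subsequences which converge weakly in $\Sigma$ and strongly in $L^2$, and this gives $\liminf\gamma(a_j)\ge\gamma(a)$. For constant $a$, the positive function $\phi=e^{-\xi^2/(4a)}$ solves \eqref{ev} with $\gamma=1$.

(ii) By \eqref{bar}, $\Phi''$ has the sign of $-(\xi\Phi'+(1-\kappa)\Phi)$. The function $\xi\Phi'+(1-\kappa)\Phi$ is positive at $0$. At any positive zero its derivative is $(2-\kappa)\Phi'<0$. Since $\Phi$ cannot be concave everywhere, there is exactly one such zero $\xi_0$. So $\Phi$ solves \eqref{ev} with $\gamma=1-\kappa$ and with the step function $a$ from the statement.

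For $\xi>\xi_0$ this is Weber's equation. It has a basis of solutions which behave like $\xi^{\kappa-1}$ and $\xi^{-\kappa}e^{-\xi^2/(4a_+)}$, and $\Phi$ is a multiple of the second one. Hence $\Phi'$ also has Gaussian decay, $e_a^{1/2}\Phi\in\Sigma$, and $\gamma(a)\le1-\kappa$ for the step function.

For arbitrary $a$, \eqref{bar} implies $(e_a\Phi')'+\frac{1-\kappa}{2a}e_a\Phi\le0$. Multiplying by $\phi^2/\Phi$, with $\phi\in H^1$ of compact support, and integrating by parts gives $2\int e_a\phi'^2\ge(1-\kappa)\int e_a\phi^2/a$. Thus $\gamma(a)\ge1-\kappa$.

(iii) Integration of \eqref{bar} gives $\kappa\int\Phi=2(a_+-a_-)\int\max(\Phi'',0)$. This proves the first two assertions. The third follows from (i) and (ii). For the last one take $a=q$ on $|\xi|<\sqrt q$ and $a=1$ elsewhere. Let $\phi$ be a fixed test function equal to one on $[-1,1]$. The numerator in \eqref{ray} is then bounded, and the denominator is at least $2/\sqrt q$.\qed
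\medskip

\noindent{\bf Proof of Lemma \ref{lemlin}.} There is a $W\in L^2H^1$ with $W_X=V$ and $W_T=(aW_X)_X$. Choose smooth $a_j\to a$ almost everywhere, with values in $[a_-,a_+]$. Let $W_j-W$ solve
$$\partial_T(W_j-W)=\partial_X\big(a_j\partial_X(W_j-W)\big)+\partial_X((a_j-a)V)$$
with zero initial and boundary values. Then $W_j$ solves the equation with coefficient $a_j$, and $\partial_XW_j\to V$ in $L^2$ by the energy estimate. So we may assume that $a$ and $V$ are smooth in $(-1,1)\times(-1,0]$.

Kato's inequality gives $\partial_T|V|\le\partial_X^2(a|V|)$. Fix $T_0\in[-4r^2,0]$, and for $T\le T_0$ put
$$\psi=s^{(\kappa-1)/2}\Phi(X/\sqrt s),\qquad s=T_0+r^2-T.$$
By \eqref{bar}, $\psi_T+a\psi_{XX}\le0$. We test with $\psi$ times a cut-off function which equals one on $Q_{1/2}$ and vanishes near the bottom and the sides of $Q_1$. Outside $Q_{1/2}$, the functions $\psi$ and $\psi_X$ are bounded independently of $r$. Therefore
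$$r^{\kappa-1}\int_{-2r}^{2r}|V(X,T_0)|\,dX\le C\|V\|_{L^1(Q_1)}.$$
So the oscillation of $W(\cdot,T_0)$ on $(-2r,2r)$ is at most $Cr^{1-\kappa}\|V\|_{L^2(Q_1)}$.

Let $\chi_1(X)\chi_2(T)$ be a standard cut-off function between $Q_r$ and $Q_{2r}$, and let $\overline W(T)$ be the spatial mean of $W$ with weight $\chi_1^2$. We test the equation for $W$ with $\chi_1^2\chi_2^2(W-\overline W)$. The term containing $\partial_T\overline W$ vanishes, and we obtain
$$\fint_{Q_r}V^2\le Cr^{-2}\fint_{Q_{2r}}|W-\overline W|^2\le Cr^{-2\kappa}\|V\|_{L^2(Q_1)}^2.$$
This proves the lemma.\qed

\section{Proof of the energy lemma \ref{lemen}}\label{appB}

i) {\it A Lyapunov function for the reaction terms.} Let $H_s$ be the positive quadratic form on the stable subspace with $H_s'(y)Ly=-|y|^2$, and put $H=|\zeta|^2+H_s(\tilde y)$. By \eqref{nf1} and \eqref{nf2},
\begin{equation}\label{ode}
\partial_uH\cdot f\le2(c_1\mu+c_2v-c_3\rho)\rho-\tfrac12|\tilde y|^2+C\lambda R^2.
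\end{equation}
Write $H=S_0u\cdot u+\widetilde H$, where $S_0$ is symmetric and $S_0u\cdot u=\rho+H_s(y)$. Then $2S_0u\cdot Lu=-|y|^2$. Each monomial of $\widetilde H$ has degree at least three in $(u,v,\mu)$ and at least two in $u$. So, with derivatives taken in $(u,v)$,
\begin{equation}\label{Ht}
|\widetilde H|\le C\lambda|u|^2,\qquad|\nabla\widetilde H|\le C\lambda|u|,\qquad|\nabla^2\widetilde H|\le C\lambda.
\end{equation}

ii) {\it A symmetrizer for the linear terms.} We claim that there are Hermitian matrices $S(k)$ with $c\le S(k)\le C$ and $|S(k)-S_0|\le C\min(k^2,1)$ such that
\begin{equation}\label{sym}
2\re\langle S(k)\widehat\Lambda(k)\hat u,\hat u\rangle\le-|\hat y|^2-ck^2|\hat u|^2\qquad(\hat u\in\C^d),
\end{equation}
where $\hat y$ is the stable component of $\hat u$ with respect to $L$.

For small $|k|$ there is a matrix $\mathcal T=I+\OO(k^2)$ such that $\mathcal T\widehat\Lambda\mathcal T^{-1}$ is block diagonal in the spectral decomposition of $L$. The blocks are $\lambda_1(k)$, $\overline{\lambda_1(k)}$, and an $\OO(k^2)$ perturbation of the stable block of $L$. The stable component of $\mathcal T\hat u$ is $\hat y+\OO(k^2|\hat u|)$. By {\bf (Spec)} and Young's inequality,
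$$2\re\langle\mathcal T^*S_0\mathcal T\widehat\Lambda\hat u,\hat u\rangle\le-(1-C_1k^2)|\hat y|^2-ck^2|\hat u|^2.$$
So $S=(1+2C_1k^2)\mathcal T^*S_0\mathcal T$ works for $|k|\le k_0$, with $k_0$ small.

For $|k|\ge k_0$ we have $|e^{t\widehat\Lambda(k)}|\le Ce^{-ck^2t}$. This follows from {\bf (Spec)} and compactness for bounded $k$, and from $D>0$ for large $k$. There we take
$$S=C_2k^2\int_0^\infty e^{t\widehat\Lambda^*}e^{t\widehat\Lambda}\,dt.$$
This matrix is bounded above and below. The left-hand side of \eqref{sym} equals $-C_2k^2|\hat u|^2$, which suffices for large $C_2$.

iii) {\it The energy.} Regard $S$ as a Fourier multiplier, write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the real scalar product and the norm of $L^2(\R)$, and put
$$E=\langle S\varphi u,\varphi u\rangle+\int\varphi^2(\widetilde H+v^2)\,dx.$$
By \eqref{Ht}, $E$ has the stated upper and lower bounds. With $\tilde f=f-Lu=f_2(u)+\OO(\lambda R)$ we have
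$$\partial_t(\varphi u)=\Lambda(\varphi u)+\varphi\tilde f+(\varphi_t+\varphi_{xx}D)u-2D\partial_x(\varphi_xu).$$
Since $|S-S_0|\le C\min(k^2,|k|)$,
$$|\langle(S-S_0)\varphi u,\varphi\tilde f\rangle|\le C\|(\varphi u)_x\|\big(\|(\varphi f_2(u))_x\|+\lambda\|\varphi R\|\big)\le C(\lambda\mathcal D+\mathcal R).$$
The terms with derivatives of $\varphi$ are estimated by Young's inequality. With \eqref{sym} we find
$$\frac d{dt}\langle S\varphi u,\varphi u\rangle+c\|\varphi u_x\|^2\le2\int\varphi^2S_0u\cdot f\,dx+C(\lambda\mathcal D+\mathcal R).$$
Next,
\begin{align}
\frac d{dt}\int\varphi^2\widetilde H-\int\varphi^2\partial_u\widetilde H\cdot f
&=\int2\varphi\varphi_t\widetilde H-\int(\varphi^2\partial_u\widetilde H)_x\cdot Du_x\nonumber\\
&\quad-\int(\varphi^2\partial_v\widetilde H)_x(d_vv+g)_x=\OO(\lambda\mathcal D+\mathcal R)\label{cub}
\end{align}
by \eqref{Ht}. Finally, \eqref{rd2} and $|\partial_xg|\le C\lambda|u_x|$ give
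$$\frac d{dt}\int\varphi^2v^2+d_v\|\varphi v_x\|^2\le C(\lambda\mathcal D+\mathcal R).$$
We add these three relations, use \eqref{ode}, and absorb $C\lambda\mathcal D$. This proves \eqref{en}.

The function $hz^2$ satisfies \eqref{Ht} as well, and $\partial_u(hz^2)\cdot f=2i\omega_0hz^2+\OO(\lambda|h|R)$. So \eqref{cub}, with $hz^2$ in place of $\widetilde H$, gives \eqref{osc}.\qed

\section{Proof of Lemma \ref{lempt}}\label{appC}

In this appendix $\|\cdot\|$ is the norm of $L^\infty(\R)$.

i) {\it The semigroup.} By \eqref{sym}, $|e^{t\widehat\Lambda(k)}|\le Ce^{-ck^2t}$ for all $k$. From
$$\partial_ke^{t\widehat\Lambda}=-2k\int_0^te^{(t-s)\widehat\Lambda}De^{s\widehat\Lambda}\,ds$$
we get $|\partial_k^le^{t\widehat\Lambda}|\le Ct^{l/2}e^{-ck^2t}$ for $l\le2$. Hence the kernel $\Gamma_t$ of $e^{t\Lambda}$ satisfies
\begin{equation}\label{ker}
|\partial_x^j\Gamma_t(x)|\le Ct^{-(j+1)/2}(1+x^2/t)^{-1}\qquad(j=0,1,2).
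\end{equation}
The same bound holds for the heat kernel.

ii) {\it Rough bounds.} Suppose that $N+|\mu|\le5\lambda^2$ on $[0,t]$, and put $\hat t=\min(t,1/\lambda)$. Since $\tilde f=f-Lu=\OO(\lambda^2)$, the variation of constants formula on $[t-\hat t,t]$ gives $\|u_x(t)\|\le C\lambda\hat t^{-1/2}$. For $t\ge1$ we have $\|v_x\|\le C\lambda^2$, and so $\|\partial_x\tilde f\|\le C\lambda^2\hat t^{-1/2}$. We now use the variation of constants formula on $[t-\hat t/2,t]$ for $u_{xx}$, and then the exponentially damped equation $y_t=Ly+\OO(|u_{xx}|+\lambda^2)$. This gives
\begin{equation}\label{rough}
\|u_x(t)\|\le C\lambda\hat t^{-1/2},\qquad\|u_{xx}(t)\|+\|y(t)\|\le C\lambda/\hat t\qquad(t\ge2).
\end{equation}

iii) {\it Bounds up to time $\lambda^{-2}$.} By \eqref{nfB} and \eqref{rough}, the function $\tilde u=u-\mathcal B(u)$ satisfies
$$\partial_t\tilde u-\Lambda\tilde u=\OO\big(\lambda|y|+\lambda|u_{xx}|+|u_x|^2+\lambda^3\big)=\OO(\lambda^2/t+\lambda^3)$$
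for $t\ge2$. Also $\tilde u(2)=e^{2\Lambda}u(0)+\OO(\lambda^2)$. For $0<t\le\lambda^{-2}$ the variation of constants formula therefore yields
\begin{equation}\label{fine1}
\|u(t)-e^{t\Lambda}u(0)\|\le C(\lambda^{3/2}+\lambda^3t),\qquad\|u_x(t)\|\le C\lambda t^{-1/2}.
\end{equation}
Here we used $\lambda^2\log t\le C\lambda^{3/2}$; for $t\le4$ both bounds follow directly from \eqref{rd1}. Since $\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds=\pi$, equation \eqref{rd2} then gives
\begin{equation}\label{fine2}
\|v(t)-e^{td_v\partial_x^2}v(0)\|\le C\lambda\sup_{0\le s\le t}\|u(s)\|.
\end{equation}
These estimates apply from any initial time.

iv) {\it Conclusion.} Let $0<\tau<1/4$ and $t_*=\tau\lambda^{-2}$. If $t\le4t_*$, then $N(0)\le\eta_0\lambda^2$, and \eqref{fine1}-\eqref{fine2} give
$$N(t)\le C(\eta_0^{1/2}+\lambda^{1/2}+\tau)\lambda^2.$$
Now let $t>4t_*$. For $s\in[t-2t_*,t]$ and fixed $x$, we apply \eqref{fine1} from an initial time $t_1\in[t-4t_*,t-3t_*]$ and average over $t_1$. By \eqref{ker}, $|\Gamma_{s-t_1}(x)|\le C_\tau\lambda(1+\lambda^2x^2)^{-1}$. Hence the average of $|e^{(s-t_1)\Lambda}u(t_1)|(x)$ is at most $C_\tau M(1/\lambda,t)^{1/2}$, and
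$$\|u(s)\|\le\big(C_\tau\eta_0^{1/2}+C\lambda^{1/2}+C\tau\big)\lambda.$$
In the same way we average \eqref{fine2} over initial times in $[t-2t_*,t-t_*]$, and obtain
$$\|v(t)\|\le C_\tau\eta_0\lambda^2+C\lambda\sup_{t-2t_*\le s\le t}\|u(s)\|.$$
We choose first $\tau$, and then $\eta_0$ and $\lambda$, sufficiently small. In both cases this gives $N(t)\le\lambda^2$.\qed

\end{document}
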